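\documentclass[reqno,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage[colorlinks,linkcolor=red,citecolor=red]{hyperref}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\Prob}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\newcommand{\weakstar}{\overset{\ast}{\rightharpoonup}}
\DeclareMathOperator{\spt}{spt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corol}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Minimizing sets of small volume]{A short proof of the existence of minimizing sets for weakly repulsive non-local energies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the minimization of a non-local interaction energy among densities with values in $[0,1]$ and prescribed mass. Carazzato, Pratelli and Topaloglu showed that minimizers of small mass are characteristic functions, provided that the potential of their limit measure is non-degenerate. We give a short, self-contained proof of their theorem. The geometric construction behind the original argument is replaced by a single energy comparison, and as a result the kernel need be neither radial nor monotone at large distances. We also recover the description of the minimizing sets for power-law kernels.
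\end{abstract}

\maketitle

\section{Introduction}

Let $g:\R^N\to\R$ be an even interaction kernel, bounded from below. The energy of a finite positive measure $\mu$ is
\[
\E(\mu)=\iint g(x-y)\,d\mu(x)\,d\mu(y)\,.
\]
We write $\E(f)$ when $\mu=f\,dx$, and $\E(E)$ when $f$ is the characteristic function $\chi_E$ of a set. A measurable function $f:\R^N\to[0,1]$ will be called a \emph{density}, and $\int f$ its \emph{mass}. Given $m>0$, one can minimize over sets, over densities, or over probability measures:
\begin{gather}
\min\big\{\E(E):\ E\subseteq\R^N,\ |E|=m\big\}\,,\label{Psets}\\
\min\big\{\E(f):\ f \text{ is a density of mass } m\big\}\,,\label{Pdens}\\
\min\big\{\E(\mu):\ \mu\in\Prob(\R^N)\big\}\,.\label{Pmeas}
\end{gather}
For kernels that diverge at infinity, the last two problems are solvable under mild assumptions (see for instance~\cite{CCP,CP,SST}). The first one is harder. It has a solution whenever some minimizer of~\eqref{Pdens} takes only the values $0$ and $1$, and the question is when this happens.

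We recall what is known for two families of kernels. For $g(x)=|x|^\alpha+|x|^{-\beta}$ with $\alpha>0$ and $0<\beta<N-1$, balls solve~\eqref{Psets} when $m$ is large, see~\cite{BCT,FL2}. For small $m$ there may be no optimal set, as happens for the Coulomb repulsion in $\R^3$, see~\cite{BCT,FL1}. The picture changes for \emph{weakly repulsive} kernels, which are finite at the origin. The model case is
\begin{equation}\label{power}
g(x)=\frac{|x|^\alpha}{\alpha}-\frac{|x|^\beta}{\beta}\,,\qquad \alpha>\beta\geq 2\,.
\end{equation}
Here the minimizers of~\eqref{Pmeas} have finite support if $\beta>2$, see~\cite{CFP}, and they are known explicitly in a wide range of exponents. Set $\alpha_1=3$ and $\alpha_N=4$ for $N\geq2$, and call \emph{unit simplex} any set of $N+1$ points of $\R^N$ at mutual distance $1$.

\begin{theorem}[Davies--Lim--McCann, {\cite[Theorem~1.2 and Corollary~1.4]{DLM}}]\label{thm:DLM}
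Let $g$ be given by~\eqref{power}, with $\alpha\geq\alpha_N$ and $(\alpha,\beta)\neq(\alpha_N,2)$. The minimizers of~\eqref{Pmeas} are exactly the uniform probability measures on unit simplices. For each such measure $\mu$, the set of global minimum points of $g*\mu$ is $\spt\mu$.
\end{theorem}

Carazzato, Pratelli and Topaloglu~\cite{CPT} found a general criterion for the existence of optimal sets of small volume. Their main theorem, \cite[Theorem~3.2]{CPT}, concerns radial $C^2$ kernels that diverge at infinity and are non-decreasing at large distances. It says that minimizers of~\eqref{Pdens} with vanishing mass are eventually characteristic functions, if the potential of their normalized limit satisfies two non-degeneracy conditions. They also point to related work in the thesis of Clark~\cite{Cla}, which we have not been able to consult. More recently, Lim and Seo~\cite{LS} studied the kernels~\eqref{power} with a small diffusion in place of the constraint $f\leq1$.

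The aim of this note is to give a simpler proof of the main theorem of~\cite{CPT}. The principal difficulty is to bound the supports of the minimizers uniformly as $m\to0$. Such a bound is needed because nothing is assumed on the growth of $g$ or of its derivatives. For measures one can cut off the tail and renormalize, as Carazzato and Pratelli do in~\cite[Theorem~A]{CP}, but renormalizing violates the constraint $f\leq 1$. In~\cite[Proposition~2.4]{CPT} the tail is therefore moved into a conical sector that points towards a suitable far point. The density is split into five parts, whose interactions are estimated through trigonometry and the monotonicity of $g$.

We keep the idea of moving the tail, and we estimate the gain as in~\cite{CP}. What changes is the destination. We put the tail in a small ball around a point where the potential does not exceed its average. The radius of the cut is fixed \emph{first}, so the potential of the remaining part has a fixed modulus of continuity and is still low on the whole small ball. The mass is taken small \emph{afterwards}, so the ball has room for the tail. This takes a few lines and uses neither radial symmetry nor monotonicity. Unlike~\cite[Proposition~2.4]{CPT}, it does not cover large masses or singular kernels, but neither occurs in the theorem.

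The rest of the proof also becomes shorter. As in~\cite{FL1,CPT}, we use the fact that the potential is constant on $\{0<f<1\}$. If this set is not negligible, it contains a point where the Hessian of the potential vanishes, and we pass to the limit along these points. We do not need to know that the limit measure solves~\eqref{Pmeas}, and both the second mass transfer and the covering argument of~\cite{CPT} disappear.

\subsection{Plan of the paper}
Section~\ref{sec:prelim} contains the optimality condition (Proposition~\ref{prop:EL}), the existence of minimizing densities, and the bound on their supports (Proposition~\ref{prop:support}). In Section~\ref{sec:small} we prove the main result, Theorem~\ref{thm:main}. Its complete proof consists of these two propositions, Lemma~\ref{lem:limit} and one further paragraph. We then deduce Corollary~\ref{cor:sets} and Theorem~\ref{thm:power}, which contain \cite[Corollary~3.3 and Theorem~3.6]{CPT}. Theorem~\ref{thm:DLM} is used only for Theorem~\ref{thm:power}. The separate results of~\cite{CPT} on annuli and on the optimality of simplices for other kernels are not treated here.

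\section{Notation and preliminary facts}\label{sec:prelim}

From now on we assume that
\begin{equation}\label{H}\tag{H}
g:\R^N\to\R\ \text{ is continuous and even, and }\ \lim_{|x|\to\infty}g(x)=+\infty\,.
\end{equation}
Adding a constant to $g$ affects none of our hypotheses or conclusions, so in the proofs we may suppose that $g>0$. We denote by $B_r(x)$ the open ball with center $x$ and radius $r$, and we set $B_r=B_r(0)$. Densities are identified when they agree almost everywhere, and $\spt f$ is the support of the measure $f\,dx$. The \emph{potential} of a measure $\mu$ and the \emph{interaction} of two densities $u,v$ are
\[
\psi_\mu(x)=\int g(x-y)\,d\mu(y)\,,\qquad \E(u,v)=\int\psi_u\,v\,dx\,.
\]
Thus $\E(\mu)=\int\psi_\mu\,d\mu$ and $\E(u+v)=\E(u)+2\E(u,v)+\E(v)$. If $\mu$ has compact support and $g\in C^k$, then $\psi_\mu\in C^k$, and one can differentiate under the integral sign.

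We begin with the standard first variation (compare~\cite{BCT,FL1,CPT}) and its consequence for the Hessian.

\begin{prop}\label{prop:EL}
Let $f$ be a minimizer of~\eqref{Pdens} with compact support. Then
\begin{equation}\label{EL}
\psi_f(x)\leq\psi_f(y)\qquad\text{for all } x\in\spt f,\ y\in\spt(1-f)\,.
\end{equation}
If moreover $g\in C^2(\R^N)$ and $f$ is not a characteristic function, then $D^2\psi_f$ vanishes at some point of $\spt f$.
\end{prop}
\begin{proof}
Given $r>0$, choose $0\leq v\leq f\chi_{B_r(x)}$ and $0\leq w\leq(1-f)\chi_{B_r(y)}$ with the same mass $\eps>0$. The density $f+t(w-v)$ is a competitor for $0\leq t\leq1$. Differentiating its energy at $t=0$ gives $\int\psi_f\,v\leq\int\psi_f\,w$. Dividing by $\eps$ and letting $r\to0$, we obtain~\eqref{EL}.

If $f$ is not a characteristic function, then $S=\spt f\cap\spt(1-f)$ has positive measure, and $\psi_f$ is constant on $S$ by~\eqref{EL}. The gradient of a $C^1$ function $\varphi$ vanishes almost everywhere on each level set, because $\{\varphi=c,\ \nabla\varphi\neq0\}$ is a $C^1$ hypersurface. Applying this to $\psi_f$ and then to each $\partial_i\psi_f$, we find that $D^2\psi_f=0$ almost everywhere on $S$.
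\end{proof}

The next observation is used twice. If $f$ has mass $m$ and $\int\psi_f\,f=\E(f)\leq Cm^2$, then $\psi_f\leq Cm$ at some point. After a translation this point is the origin, that is,
\begin{equation}\label{center}
\int g(y)f(y)\,dy\leq Cm\,.
\end{equation}
It first gives the well-known existence of minimizing densities.

\begin{lemma}\label{lem:existence}
Problem~\eqref{Pdens} has a solution for every $m>0$.
\end{lemma}
\begin{proof}
Translate the terms of a minimizing sequence $f_k$ so that~\eqref{center} holds with a common constant. Since $g$ diverges at infinity, the sequence is tight. Hence a subsequence converges weakly* in $L^\infty$ to a density $f$ of mass $m$. Along this subsequence, $\E(f\chi_{B_n})=\lim_k\E(f_k\chi_{B_n})\leq\lim_k\E(f_k)$ for every $n$. We conclude by letting $n\to\infty$.
\end{proof}

We come to the key estimate.

\begin{prop}\label{prop:support}
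There are $L,m_0>0$, depending only on $g$, such that every minimizer of~\eqref{Pdens} with $m\leq m_0$ is supported in a closed ball of radius $L$.
\end{prop}
\begin{proof}
Let $C=\sup_{B_2}g$. Choose $R>0$, then $L>R$, and then $r\in(0,1]$, so that
\begin{gather*}
g\geq2C\ \text{ outside } B_R\,,\qquad\qquad g\geq6C\ \text{ outside } B_{L-R}\,,\\
g(x-y)\leq g(y)+C\quad\text{for } x\in B_r,\ y\in B_L\,.
\end{gather*}
The last choice is possible because $g$ is even and uniformly continuous on bounded sets. Set $m_0=|B_r|$, and let $f$ be a minimizer of mass $m\leq m_0$. Comparison with a ball of volume $m$ gives $\E(f)\leq Cm^2$, so we may assume~\eqref{center}. In particular, $\int_{B_R}f\geq m/2$.

Write $f=u+v$ with $u=f\chi_{B_L}$, and let $\eps$ be the mass of the tail $v$. The tail is at distance at least $L-R$ from $B_R$. Hence $\E(u,v)\geq 6C\cdot\frac m2\cdot\eps$, and
\begin{equation}\label{lower}
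\E(f)\geq\E(u)+6Cm\eps\,.
\end{equation}
There is room for the tail in $B_r$, since $\int_{B_r}(1-u)\geq m_0-(m-\eps)\geq\eps$. So we can choose a function $0\leq w\leq(1-u)\chi_{B_r}$ of mass $\eps$, and $u+w$ is a competitor. By~\eqref{center} and the choice of $r$, we have $\psi_u\leq\int(g+C)f\leq2Cm$ on $B_r$. Moreover, $\E(w)\leq C\eps^2\leq Cm\eps$. Therefore
\begin{equation}\label{upper}
\E(f)\leq\E(u+w)=\E(u)+2\int\psi_u\,w\,dx+\E(w)\leq\E(u)+5Cm\eps\,.
\end{equation}
Together, \eqref{lower} and~\eqref{upper} force $\eps=0$.
\end{proof}

\section{Minimizing sets of small volume}\label{sec:small}

\subsection{The main result for general kernels}

We first locate the supports of the minimizers as the mass vanishes.

\begin{lemma}\label{lem:limit}
Let $f_j$ be minimizers of~\eqref{Pdens} with masses $m_j\to0$, and suppose that $m_j^{-1}f_j\weakstar\mu\in\Prob(\R^N)$. Then:
\begin{enumerate}
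\item[(a)] one compact set contains $\spt\mu$ and $\spt f_j$ for all large $j$;
\item[(b)] the functions $\psi_j:=m_j^{-1}\psi_{f_j}$ converge to $\psi_\mu$ locally uniformly, and in $C^k_{\rm loc}$ if $g\in C^k$;
\item[(c)] every limit point of a sequence $x_j\in\spt f_j$ is a global minimum point of $\psi_\mu$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix an open ball of positive $\mu$-measure. For large $j$ the set $\spt f_j$ meets this ball, and it has diameter at most $2L$ by Proposition~\ref{prop:support}. This gives~(a).

By~(a) and the weak* convergence, $\psi_j\to\psi_\mu$ pointwise. The $\psi_j$ are locally equicontinuous, since $g$ is uniformly continuous on bounded sets, so the convergence is locally uniform. The same reasoning applies to the derivatives, and~(b) follows.

For~(c), let $x_j\to x$ along a subsequence, and fix $y\in\R^N$. The ball with center $y$ and volume $2m_j$ contains a point $y_j\in\spt(1-f_j)$, because $f_j$ has mass $m_j$. Then $y_j\to y$, and $\psi_j(x_j)\leq\psi_j(y_j)$ by~\eqref{EL}. By~(b), we get $\psi_\mu(x)\leq\psi_\mu(y)$.
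\end{proof}

The following is \cite[Theorem~3.2]{CPT}, without the assumptions that $g$ is radial and non-decreasing at large distances.

\begin{theorem}\label{thm:main}
Let $g\in C^2(\R^N)$ satisfy~\eqref{H}. Let $f_j$ be minimizers of~\eqref{Pdens} with masses $m_j\to0$, such that $m_j^{-1}f_j\weakstar\mu\in\Prob(\R^N)$. Suppose that
\begin{enumerate}
\item[(i)] $\psi_\mu>\E(\mu)$ in $\R^N\setminus\spt\mu$;
\item[(ii)] at each $x\in\spt\mu$ there is a direction $e$ with $\partial^2_e\psi_\mu(x)>0$.
\end{enumerate}
Then $f_j$ is a characteristic function for all large $j$.
\end{theorem}
\begin{proof}
Suppose not. Along a subsequence, Lemma~\ref{lem:limit}(a) and Proposition~\ref{prop:EL} provide points $x_j\in\spt f_j$ with $D^2\psi_j(x_j)=0$ and $x_j\to x$. By parts~(b) and~(c) of the lemma,
\[
D^2\psi_\mu(x)=0\qquad\text{and}\qquad\psi_\mu(x)=\min\psi_\mu\leq\int\psi_\mu\,d\mu=\E(\mu)\,.
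\]
The inequality and~(i) give $x\in\spt\mu$. Then $D^2\psi_\mu(x)=0$ contradicts~(ii).
\end{proof}

To apply the theorem one has to identify the possible limits $\mu$. This is done by the next lemma, whose statement is part of \cite[Lemma~3.1]{CPT} for the kernels considered there.

\begin{lemma}\label{lem:minimal}
Let $f_j$ be minimizers of~\eqref{Pdens} with masses $m_j\to0$. After translations and extraction of a subsequence, $m_j^{-1}f_j$ converges weakly* to a compactly supported minimizer of~\eqref{Pmeas}.
\end{lemma}
\begin{proof}
By Proposition~\ref{prop:support}, we may assume that $\spt f_j\subseteq\overline{B_L}$ and $m_j^{-1}f_j\weakstar\mu\in\Prob(\R^N)$. Let $\nu\in\Prob(\R^N)$ have compact support, and set $h_j(x)=\nu(B_{r_j}(x))$, where $|B_{r_j}|=m_j$. Then $h_j$ is a density of mass $m_j$, and $m_j^{-1}h_j\weakstar\nu$. The energy is weakly* continuous on probability measures supported in a fixed compact set, so
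\[
\E(\mu)=\lim_j m_j^{-2}\E(f_j)\leq\lim_j m_j^{-2}\E(h_j)=\E(\nu)\,.
\]
For an arbitrary $\nu\in\Prob(\R^N)$, apply this to the normalized restriction of $\nu$ to $B_n$. Since $g>0$, we get $\nu(B_n)^2\,\E(\mu)\leq\E(\nu)$, and we let $n\to\infty$.
\end{proof}

\begin{corol}\label{cor:sets}
Let $g\in C^2(\R^N)$ satisfy~\eqref{H}, and suppose that \textup{(i)} and \textup{(ii)} hold for every compactly supported minimizer $\mu$ of~\eqref{Pmeas}. Then, for all sufficiently small $m$, every minimizer of~\eqref{Pdens} is a characteristic function, and~\eqref{Psets} has a solution.
\end{corol}
\begin{proof}
If the first claim failed along a sequence $m_j\to0$, Lemma~\ref{lem:minimal} and Theorem~\ref{thm:main} would give a contradiction. The second claim then follows from Lemma~\ref{lem:existence}.
\end{proof}

\begin{remark}
Let $g\in C^k(\R^N)$. Iterating the level set argument in Proposition~\ref{prop:EL} shows that all derivatives of $\psi_f$ of orders $1,\dots,k$ vanish almost everywhere on $S$. Hence, in Theorem~\ref{thm:main} and Corollary~\ref{cor:sets}, conditions (i) and (ii) can be replaced by a single weaker one: at each global minimum point of $\psi_\mu$, some derivative of $\psi_\mu$ of order between $1$ and $k$ is non-zero. This includes \cite[Remark~3.4]{CPT}.
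\end{remark}

\subsection{Application to power-law kernels}

We finish with \cite[Theorem~3.6]{CPT} and its one-dimensional version. The deduction follows the lines of~\cite{CPT}, except that the Hessian is read off from a Gram matrix. Its eigenvalues are also computed in~\cite{LS}.

\begin{theorem}\label{thm:power}
Let $g$ be as in Theorem~\ref{thm:DLM}, and let $0<\delta<1/2$. For all sufficiently small $m$, every minimizer of~\eqref{Pdens} is the characteristic function of a set $E_0\cup\dots\cup E_N$, which solves~\eqref{Psets}. Each $E_i$ is non-empty, open and convex, and $E_i\subseteq B_\delta(p_i)$ for some unit simplex $\{p_0,\dots,p_N\}$.
\end{theorem}
\begin{proof}
Let $f_j$ be minimizers with masses $m_j\to0$. It is enough to prove the conclusion along a subsequence. By Lemma~\ref{lem:minimal} and Theorem~\ref{thm:DLM}, we may assume that $m_j^{-1}f_j\weakstar\mu$, where $\mu$ is uniform on a unit simplex $\{p_0,\dots,p_N\}$, and that the $p_i$ are the only global minimum points of $\psi_\mu$.

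Let $A$ be the $N\times N$ matrix with columns $p_i-p_0$, for $1\leq i\leq N$. Since $D^2g(e)=(\alpha-\beta)\,e\otimes e$ when $|e|=1$, we have
\[
(N+1)\,D^2\psi_\mu(p_0)=D^2g(0)+(\alpha-\beta)\,AA^T\,.
\]
The matrix $AA^T$ has the same eigenvalues as the Gram matrix $A^TA$, whose entries are $1$ on the diagonal and $1/2$ elsewhere. Its least eigenvalue is thus $1$ if $N=1$ and $1/2$ if $N\geq2$, that is, $1/(\alpha_N-2)$. If $\beta>2$, then $D^2g(0)=0$. If $\beta=2$, then $D^2g(0)=-I$ and $\alpha-\beta>\alpha_N-2$. In both cases $D^2\psi_\mu$ is positive definite at $p_0$, and by symmetry at every $p_i$. After decreasing $\delta$, it is positive definite on the closures of the balls $B_\delta(p_i)$.

By Lemma~\ref{lem:limit}, for large $j$ these balls cover $\spt f_j$, and $\psi_j$ is strictly convex on each of them. By weak* convergence, each of them also carries positive mass. Set $\lambda_j=\max_{\spt f_j}\psi_j$. Then $f_j=0$ almost everywhere on $\{\psi_j>\lambda_j\}$, while~\eqref{EL} gives $f_j=1$ almost everywhere on $\{\psi_j<\lambda_j\}$. The level sets of a strictly convex function are negligible. Hence $f_j$ is the characteristic function of the union of the non-empty open convex sets $E_i=B_\delta(p_i)\cap\{\psi_j<\lambda_j\}$.
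\end{proof}

\begin{thebibliography}{99}

\bibitem{BCT} A.~Burchard, R.~Choksi and I.~Topaloglu, \emph{Nonlocal shape optimization via interactions of attractive and repulsive potentials}, Indiana Univ. Math. J. \textbf{67} (2018), 375--395.

\bibitem{CCP} J.~A.~Ca\~nizo, J.~A.~Carrillo and F.~S.~Patacchini, \emph{Existence of compactly supported global minimisers for the interaction energy}, Arch. Ration. Mech. Anal. \textbf{217} (2015), 1197--1217.

\bibitem{CP} D.~Carazzato and A.~Pratelli, \emph{On the existence and boundedness of minimizing measures for a general form of non-local energies}, arXiv:2205.09412.

\bibitem{CPT} D.~Carazzato, A.~Pratelli and I.~Topaloglu, \emph{On the existence of minimizing sets for a weakly-repulsive nonlocal energy}, Pure Appl. Anal. \textbf{6} (2024), 995--1015. Statement numbers refer to arXiv:2307.01830.

\bibitem{CFP} J.~A.~Carrillo, A.~Figalli and F.~S.~Patacchini, \emph{Geometry of minimizers for the interaction energy with mildly repulsive potentials}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{34} (2017), 1299--1308.

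\bibitem{Cla} C.~Clark, Ph.D. thesis, as cited in~\cite{CPT}.

\bibitem{DLM} C.~Davies, T.~Lim and R.~J.~McCann, \emph{Classifying minimum energy states for interacting particles: regular simplices}, Comm. Math. Phys. \textbf{399} (2023), 577--598. Statement numbers refer to arXiv:2109.07091.

\bibitem{FL1} R.~L.~Frank and E.~H.~Lieb, \emph{A ``liquid-solid'' phase transition in a simple model for swarming, based on the ``no flat-spots'' theorem for subharmonic functions}, Indiana Univ. Math. J. \textbf{67} (2018), 1547--1569.

\bibitem{FL2} R.~L.~Frank and E.~H.~Lieb, \emph{Proof of spherical flocking based on quantitative rearrangement inequalities}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{22} (2021), 1241--1263.

\bibitem{LS} T.~Lim and G.~Seo, \emph{Uniqueness and shape of simplex ground states for aggregation--diffusion energies with mild repulsion}, arXiv:2611.02890.

\bibitem{SST} R.~Simione, D.~Slep\v{c}ev and I.~Topaloglu, \emph{Existence of ground states of nonlocal-interaction energies}, J. Stat. Phys. \textbf{159} (2015), 972--986.

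\end{thebibliography}

\end{document}
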